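\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\E}{\mathcal E}

\title{Laguerre minimal surfaces foliated by circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all Laguerre minimal surfaces in $\R^3$ that contain a line segment or a circular
arc through each point. It is enough to assume uncountably many segments or arcs.
Besides the ruled surfaces of Skopenkov, Pottmann and Grohs and the canal surfaces of Musso
and Nicolodi, there is exactly one more family. It is given by elliptic integrals, depends on
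two parameters up to similarity, and includes Riemann's minimal examples. In the isotropic
model the surface is the graph of a biharmonic function. We show that the second derivatives
of this function determine an algebraic curve which is covered by every complexified circle,
and we classify the possible coverings.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a connected immersed surface in $\R^3$ with mean curvature $H$ and nowhere
vanishing Gaussian curvature $K$. It is \emph{Laguerre minimal} (\emph{L-minimal}) if it is a
critical point of Blaschke's functional $\int(H^2/K-1)\,dA$ under compactly supported
variations. The Euler--Lagrange equation has order four. Its solutions include all Euclidean
minimal surfaces without flat points.

Two classical theorems describe the nonplanar minimal surfaces swept out by the simplest
curves. For lines, Catalan \cite{Cat} found only the helicoid. For circles, Enneper \cite{Enn}
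showed that their planes must be parallel, and Riemann \cite{Rie} found the catenoid and one
further one-parameter family; see \cite{MP} for an exposition. Skopenkov, Pottmann and Grohs
\cite{SPG} extended Catalan's theorem to L-minimal surfaces. We extend their theorem from
lines to arbitrary circles and lines, and so obtain the L-minimal version of the theorem of
Enneper and Riemann as well.

\subsection{Previous work}

The theory of L-minimal surfaces goes back to Blaschke \cite{Bla}; a recent survey is
\cite{MNs}. Pottmann, Grohs and Mitra \cite{PGM} represented these surfaces by biharmonic
functions, and we work with their representation.

The closest earlier results are \cite{SPG} and \cite{MN}. The first paper classifies the ruled
L-minimal surfaces and, more generally, those enveloped by an analytic family of cones of
revolution. The second describes the L-minimal \emph{canal surfaces}, that is, envelopes of
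one-parameter families of spheres. Thus the case of circles was known when the circles are
curvature lines. In both papers the Gauss map takes the distinguished curves to circles.
For a general circle on a surface the Gauss image has degree eight, and the reflection
arguments of \cite{SPG} do not apply.

Surfaces foliated by circles have been studied for various second order equations; see
\cite{KM} and the recent papers \cite{Bue,Lop}. We know of no classification for the
L-minimal equation.

\subsection{Contributions}

L-minimal surfaces are analytic. We say that one is a \emph{piece} of a given surface if the
two share an open subset, so that one is obtained from the other by analytic continuation.

\begin{theorem}\label{main}
Suppose that an L-minimal surface contains arcs of uncountably many distinct circles or
lines. Then up to isometry it is a piece of one of the following surfaces.
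\begin{enumerate}
\item[\textup{(1)}] The ruled surface
$(c_1\varphi,\ c_2\varphi,\ c_3\varphi+c_4\cos2\varphi)+\lambda(\sin\varphi,\cos\varphi,0)$,
where $c_j\in\R$ and $c_3^2+c_4^2\ne0$.
\item[\textup{(2)}] A sphere, or the envelope of the spheres with center
$(\gamma_1,\gamma_2,\gamma_3)$ and signed radius $\gamma_4$, where
\begin{equation}\label{canal}
\gamma(\varphi)=\int\varrho(\varphi)\,U(\varphi)\,d\varphi,\qquad
\varrho''=-\varepsilon\varrho,\quad U''=-\varepsilon U,\quad \varepsilon\in\{-1,0,1\}.
\end{equation}
Here $\varrho\not\equiv0$ is a real function, and $U$ is a nonconstant curve in $\R^4$ with
$U_1^2+U_2^2+U_3^2-U_4^2\equiv1$.
\item[\textup{(3)}] The surface
\begin{equation}\label{riemann}
X(\theta,v)=\left(\int\frac{v^2R'(v)\,dv}{\sqrt{v^4+kv^2-1}}+R(v)\cos\theta,\ \
R(v)\sin\theta,\ \ \int\frac{R'(v)\,dv}{\sqrt{v^4+kv^2-1}}\right),
\end{equation}
where $R(v)=\alpha v+\beta/v$, \ $\alpha,\beta,k\in\R$, and $(\alpha,\beta)\ne(0,0)$.
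\end{enumerate}
Conversely, each immersed piece of these surfaces with $K\neq0$ is L-minimal and contains a
segment or a circular arc through each point.
\end{theorem}

Item (1) is the main theorem of \cite{SPG}, which we use for the case of lines. The surfaces
in item (2) are those of \cite{MN}; we include a short derivation. For $\beta=0$, formula
\eqref{riemann} gives Riemann's examples. Our contributions are the completeness of the list
and the surfaces \eqref{riemann} with $\beta\neq0$. The latter do not occur in the lists of
\cite{SPG} and are not Laguerre transforms of minimal surfaces (Remark~\ref{new}).

Nothing is assumed about the planes of the circles or about the way the circles depend on a
parameter. The word ``uncountably'' cannot be replaced by ``infinitely''. Indeed, Scherk's
doubly periodic minimal surface has $K<0$ and contains infinitely many lines, but by the
classical theorems above it is not swept out by lines or circles.

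\subsection{Organization of the paper}

In \S\ref{s2} we collect the formulas of the isotropic model and reduce the problem to analytic
families. In \S\ref{s3} we prove the Parallel planes theorem, which is the main step.
In \S\ref{s4} we treat canal surfaces and circles in parallel planes, and deduce
Theorem~\ref{main}.

\section{Isotropic model of Laguerre geometry}\label{s2}

\subsection{The support function and the middle spheres}

For a vector $V$ put $V_\pm=V_1\pm iV_2$. The dot product is extended to $\C^3$ bilinearly.
Let $X$ be the position vector and $N$ the unit normal of a surface with $K\ne0$. As local
coordinates we take
\[
z=\frac{N_+}{1+N_3},\quad w=\frac{N_-}{1+N_3},\qquad\text{so that}\quad
N=\frac{\nu}{1+zw},\quad \nu=(z+w,\,-i(z-w),\,1-zw).
\]
On the real surface $w=\bar z$. Put $z^*=-1/w$. Reversing $N$ interchanges $z$ and $z^*$.
The pair $(z,w)$ identifies the complex sphere $N\cdot N=1$ with the complement of the curve
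$z=z^*$ in $\PP\times\PP$. We call this curve the \emph{absolute}. Its points are the isotropic
directions in which $N$ can go to infinity.

The image of the surface in the isotropic model is the graph of $F=-\frac12X\cdot\nu$.
Since $N\cdot dX=0$, we have
\begin{equation}\label{Fz}
-2F_z=X_--wX_3,\qquad -2F_w=X_+-zX_3 .
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{PGM}}]\label{pgm}
A surface with $K\ne0$ is L-minimal if and only if $F$ is biharmonic, that is, $F_{zzww}=0$.
\end{theorem}

Equations \eqref{Fz} and the definition of $F$ determine $X$, so L-minimal surfaces are analytic.

The \emph{middle sphere} has signed radius $r=H/K$ and center $M=X+rN$. Put $m=(M,r)\in\R^4$.
The following facts are essentially due to Blaschke \cite{Bla}.

\begin{proposition}\label{middle}
A surface is L-minimal if and only if $r_{zw}=0$, and also if and only if $m_{zw}=0$. In this case
$F_{zz}=f_0(z)+wf_1(z)$ with $f_0,f_1$ holomorphic, and
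\begin{equation}\label{mz}
\tfrac12\,\partial_z\,(r+M_3,\ M_+,\ M_-,\ r-M_3)=(f_1,\ zf_1,\ -f_0,\ -zf_0).
\end{equation}
\end{proposition}

\begin{proof}
The vectors $N_z,N_w$ are isotropic and $N_z\cdot N_w=2/(1+zw)^2$. The inverse of the shape
operator is self-adjoint with trace $2r$, so $X_z+rN_z$ is proportional to $N_w$.
Hence $F_{zw}=r/(1+zw)+X_3/2$. Together with \eqref{Fz} this gives
\[
\tfrac12(r+M_3,\ M_+,\ M_-,\ r-M_3)
=(F_{zw},\ zF_{zw}-F_w,\ wF_{zw}-F_z,\ zwF_{zw}-zF_z-wF_w+F).
\]
The mixed derivative of the right side is $(1,z,w,zw)F_{zzww}$. Now apply Theorem~\ref{pgm}.
Differentiating in $z$ alone gives \eqref{mz}.
\end{proof}

\subsection{Analytic families}

\begin{lemma}\label{family}
If an L-minimal surface contains arcs of uncountably many circles (respectively, lines), then
some open subset of it is swept out by an analytic one-parameter family of circles
(respectively, lines).
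\end{lemma}

\begin{proof}
Cover the surface by countably many embedded pieces, each the regular zero set of an analytic
function $G$ in a ball. Cover the manifold of circles (or lines) by countably many charts in
which the curve $p$ has a parametrization $X(\theta;p)$ analytic in both variables.
For some piece, some chart and some rational $\theta_0$, there are uncountably many $p$ such that
$X(\theta_0;p)$ lies in the ball and $G(X(\theta;p))$ vanishes to infinite order at $\theta_0$.
The set of all such $p$ is real analytic, because the equations defining it locally extend to a
common complex neighborhood. Being uncountable, it has a nonisolated point. By the curve
selection lemma \cite{Loj} it contains a nonconstant analytic arc $p(t)$.

The map $X(\theta;p(t))$ takes values in the surface for $\theta$ near $\theta_0$. It is an immersion
somewhere, since otherwise nearby curves $p(t)$ would share an arc and coincide.
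\end{proof}

\section{L-minimal surfaces carrying a family of circles}\label{s3}

\subsection{Statement of the Parallel planes theorem}

\begin{theorem}[Parallel planes theorem]\label{parallel}
Suppose that an L-minimal surface is swept out by an analytic family of circles whose planes are
not all parallel. Then it is a piece of a sphere or of a canal surface.
\end{theorem}

\noindent\emph{Plan of the proof.}
The Gauss map of a complexified circle is defined on a curve $E_t$ of genus $0$ or $1$, and has
degree at most $4$ there. Each $E_t$ covers the Riemann surface $\Sigma$ of the functions
$f_0,f_1$, which does not depend on $t$. If the planes are not parallel, then the Gauss images of
the points at infinity of the circle move along the absolute. We deduce that $r\ne0$ at these
points, and that the normal is constant over the poles of $m_z\,dz$. These two facts leave only
one possibility besides curvature lines: the Villarceau circles of a Dupin cyclide.

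\subsection{Complexification}\label{complex}

In this subsection and the next the planes may be parallel. Parametrize the surface as
\[
X(\theta,t)=c(t)+R(t)\,e,\qquad e=e_1(t)\cos\theta+e_2(t)\sin\theta,
\]
where $e_1,e_2,n$ is an analytic positive orthonormal frame and $R>0$. The functions
\[
a=X_t\cdot e=R'+c'\cdot e,\qquad b=X_t\cdot n=c'\cdot n-R\,e\cdot n'
\]
are real trigonometric polynomials in $\theta$ of degree at most $1$. With $\rho=\sqrt{a^2+b^2}$ we have
\[
N=\frac{b\,e-a\,n}{\rho}=e\sin\psi+n\cos\psi .
\]
Put $\sigma=e^{i\theta}$ and $y=e^{i\psi}$. Then
\begin{equation}\label{curve}
y^2=q(\sigma,t):=\frac{a-ib}{a+ib},\qquad
N=\tfrac12\,y\,(n-ie)+\tfrac12\,y^{-1}(n+ie).
\end{equation}

If $q$ is independent of $\sigma$, then $\psi$ is constant along each circle, and $\sin\psi\not\equiv0$
because $K\ne0$. So the surface touches a sphere along the circle, and it is a sphere or a canal
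surface. Assume from now on that $q$ depends on $\sigma$. In particular, the surface is not a sphere.

The function $q$ has degree at most $2$ in $\sigma$, and $|q|=1$ for $|\sigma|=1$. So its zeros and poles are
symmetric in the unit circle. Let $E_t$ be the compact Riemann surface of $y(\sigma)$. On a smaller
interval of $t$, one of the following cases holds.
\begin{center}
\begin{tabular}{|c|l|c|c|c|}
\hline
Type & zeros of $q$ & genus of $E_t$ & $\deg\sigma$ & $\deg y$\\ \hline
(A) & two simple & 1 & 2 & 2\\
(B) & one simple & 0 & 2 & 1\\
(C) & one double & 0 & 1 & 1\\ \hline
\end{tabular}
\end{center}

Let $t$ range over a small complex disk centered on the real axis. The curves $E_t$ form a
connected complex surface $\E$. By a \emph{function} we mean a rational expression in $\sigma,y$ with
coefficients meromorphic in $t$. Examples are $X,N,z,w,F,m$. Since $dz\wedge dw\not\equiv0$, the derivations
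$\partial_z,\partial_w$ take functions to functions. Identities valid on the real surface hold on $\E$.

A \emph{section} is a curve $\Gamma\subset\E$ given by a point of $E_t$ depending holomorphically on $t$. We
shall pass to a smaller disk finitely many times without mention. Thus the zeros and poles of
each nonzero function that we meet form disjoint sections with constant multiplicities, and
statements about a section refer to generic $t$. A section is \emph{contracted} if both $z$ and $w$ are
constant on it, the value $\infty$ being allowed. The \emph{sections at infinity} are those with
$\sigma=0$ or $\sigma=\infty$. They are the poles of $X$.

Complex conjugation $(\sigma,y,t)\mapsto(1/\bar\sigma,1/\bar y,\bar t)$ acts on $\E$. It takes $X,N,m$ to their conjugates
and $(z,w)$ to $(\bar w,\bar z)$. In types (A) and (B) there is also the involution $\iota\colon y\mapsto-y$.
It preserves $X$ and $M$, changes the signs of $N$ and $r$, and interchanges $z$ and $z^*$.

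\subsection{The Weierstrass curve}

Both $f_1=F_{zzw}$ and $f_0=F_{zz}-wf_1$ are functions on $\E$. Restrict them to one curve $E_t$, on which
$z$ is nonconstant because $K\ne0$. We see that $f_0(z)$ and $f_1(z)$ are algebraic functions of $z$.

Let $\Sigma$ be the compact Riemann surface with function field $\C(z,f_0,f_1)=\C(z,m_z)$. We get
holomorphic maps
\[
\E\xrightarrow{\ \pi\ }\Sigma\xrightarrow{\ g\ }\PP,\qquad z=g\circ\pi .
\]
The restriction $\pi_t$ of $\pi$ to $E_t$ is nonconstant. So $\Sigma$ has genus at most $1$, and
\begin{equation}\label{degree}
\deg z|_{E_t}=\deg g\cdot\deg\pi_t .
\end{equation}
The form $\Omega=m_z\,dz$ is a meromorphic $\C^4$-valued form on $\Sigma$. Its poles are called \emph{ends}.
By \eqref{mz} they are the poles of the four forms $f_j\,dz$ and $zf_j\,dz$. The curve $\Sigma$ and its ends do not
change under a rotation of the coordinate system. In the same way $w$ and $m_w$ give the conjugate
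objects $\bar\Sigma,\bar\pi,\bar\Omega$, and
\begin{equation}\label{dm}
dm=\pi^*\Omega+\bar\pi^*\bar\Omega .
\end{equation}

\begin{lemma}[Ends]\label{ends}
There is at least one end. If $\pi$ maps a section $\Gamma$ to an end and $X$ is finite on $\Gamma$, then $\Gamma$ is
contracted.
\end{lemma}

\begin{proof}
Holomorphic forms on $\Sigma$ span a space of dimension at most $1$. So if both $f_j\,dz$ and $zf_j\,dz$ are
holomorphic, then $f_j=0$. If there were no ends, $m$ would be constant and the surface would be a sphere.

For the second assertion, rotate the coordinates so that the constant value $z_0$ of $z$ on $\Gamma$ is
finite. Suppose that $w$ is nonconstant on $\Gamma$. Near a generic point of $\Gamma$ there are coordinates
$(x,w)$ with $z-z_0=x^l$, $l\ge1$. By \eqref{Fz}, $F_z$ is holomorphic there, and hence so is
\[
\partial_xF_z=(f_0+wf_1)\,\frac{dz}{dx}.
\]
Since $f_0,f_1$ depend on $x$ only, both forms $f_j\,dz$ are holomorphic at $x=0$. Then $\pi^*\Omega$ has no pole
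on $\Gamma$. But a pole of a $1$-form survives pullback by a nonconstant map, a contradiction.
\end{proof}

\begin{lemma}[The absolute]\label{absolute}
Suppose that $N$ has a pole on a noncontracted section $\Gamma$. Then $z$ and $w$ are both nonconstant on
$\Gamma$, and $m$ is finite on $\Gamma$. Moreover, $X$ is finite on $\Gamma$ if and only if $r$ vanishes on $\Gamma$.
\end{lemma}

\begin{proof}
We have $zw=-1$ on $\Gamma$, whence the first assertion. At a generic point of $\Gamma$ the values of $z$ and
$w$ are finite, are not branch values, and do not come from ends. By \eqref{dm}, $m$ is locally a
holomorphic function of $(z,w)$. If $r$ vanishes on $\Gamma$, then this function $r(z,w)$ vanishes on an arc of
the absolute, so it is divisible by $1+zw$. It remains to use $X=M-r\nu/(1+zw)$.
\end{proof}

The involution used in the next lemma is familiar from the theory of one-sided minimal surfaces;
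cf.\ \cite{Mee}.

\begin{lemma}[Parity]\label{parity}
Suppose that a compact Riemann surface of genus $0$ has an antiholomorphic involution $J$ and a
meromorphic function $g$ with $g\circ J=-1/\bar g$. Then $\deg g$ is odd.
\end{lemma}

\begin{proof}
The involution $J$ has no fixed points, so in a suitable coordinate it is the antipodal map. By
Borsuk's theorem, a self-map of the sphere commuting with the antipodal map has odd degree.
\end{proof}

\subsection{Nonparallel planes}

For the rest of \S\ref{s3} assume that $n'\ne0$.

\begin{lemma}\label{moving}
\textup{(a)} The degree of $z$ on $E_t$ is $4$, $3$, $2$ in types \textup{(A), (B), (C)}, respectively.

\textup{(b)} On each section at infinity, $z=z^*$ is nonconstant, and $r$ is finite and nonzero.

\textup{(c)} Each section over an end is contracted, and at least one such section exists.
Each section on which $r$ has a pole is contracted.
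\end{lemma}

\begin{proof}
Let $\hat z,\hat w$ be the analogues of $z,w$ with respect to the moving frame $e_1,e_2,n$. They are
M\"obius functions of $z$ and $w$, respectively, with coefficients depending on $t$. We have
\begin{equation}\label{hat}
\hat z=\sigma T,\quad \hat w=T/\sigma,\qquad\text{where}\quad
T=\tan\frac\psi2=\frac{\rho+a}{b},\quad \frac1T=\frac{\rho-a}{b}.
\end{equation}
Since $n'\ne0$, the trigonometric polynomial $b$ has degree exactly $1$. So $a/b$ and $\rho/b$ are finite at
$\sigma=0,\infty$, and $T$ is finite and nonzero there. As $T$ is a M\"obius function of $y$, we get
$\deg\hat z=\deg\sigma+\deg y$. This proves (a).

On the sections at infinity $(\hat z,\hat w)$ equals $(0,\infty)$ or $(\infty,0)$. These are the points $e_1\pm ie_2$ of the
absolute. They determine the direction of $n$, so they are not constant. Now (b) follows from
Lemma~\ref{absolute}.

By (b), a section over an end is not at infinity, so Lemma~\ref{ends} applies. By conjugation the same
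holds for the ends of $\bar\Sigma$. The assertion about $r$ follows from \eqref{dm}.
\end{proof}

For a rational form $\eta$ on $\PP$, write $\eta(z)$ and $\eta(z^*)$ for its pullbacks to $\E$ by $z$ and $z^*$.
The next proof uses a standard device from integration in finite terms: residues are made
integral by a $\mathbb Q$-linear map.

\begin{lemma}[Residues]\label{residues}
If $dr=\eta(z)-\eta(z^*)$ for a rational form $\eta$, then $r=\phi(z)-\phi(z^*)+C$ for a rational function
$\phi$ and a constant $C\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\eta$ has a nonzero residue. Choose a $\mathbb Q$-linear map $L\colon\C\to\mathbb Q$ whose values on the
residues of $\eta$ are integers, not all zero. These integers have sum $0$. So there is a nonconstant
rational function $G$ whose order at each point $p$ is $L(\operatorname{res}_p\eta)$.

On $E_t$ the form $dr$ has no residues, so $\eta(z)$ and $\eta(z^*)$ have equal residues at every point.
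Applying $L$, we see that $G(z)$ and $G(z^*)$ have the same divisor on $E_t$. Thus $G(z)/G(z^*)$ depends on
$t$ only. On a section at infinity this quotient equals $1$ by Lemma~\ref{moving}(b). Hence $G(z)\equiv G(z^*)$,
which contradicts $dz\wedge dw\not\equiv0$.

Therefore $\eta=d\phi$ with $\phi$ rational, and $r$ has the required form. The constant $C$ is the value of $r$ on
the sections at infinity, which is nonzero by Lemma~\ref{moving}(b).
\end{proof}

\subsection{Three cases}

\begin{lemma}\label{odd}
In types \textup{(A)} and \textup{(B)}, the curve $\Sigma$ has genus $0$, and $\deg g$ is odd and greater than $1$.
\end{lemma}

\begin{proof}
Suppose that $\Sigma$ has genus $1$. Then so does $E_t$. Take nonzero holomorphic forms $\chi$ on $\Sigma$ and
$\bar\chi$ on $\bar\Sigma$. Their pullbacks to $E_t$ are proportional, so
\[
\pi^*\chi-\Lambda(t)\,\bar\pi^*\bar\chi=\mu\,dt .
\]
The periods of both pullbacks on $E_t$ lie in fixed lattices and are therefore independent of $t$.
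Hence $\Lambda$ is constant. Then $\mu\,dt$ is closed, so $\mu$ depends on $t$ only. Restricting to a contracted
section, which exists by Lemma~\ref{moving}(c), we get $\mu=0$. This contradicts $dz\wedge dw\not\equiv0$.
So $\Sigma$ has genus $0$.

Let $J$ be the composition of $\iota$ with complex conjugation. It is an antiholomorphic involution, and
\begin{equation}\label{J}
z\circ J=-1/\bar z,\qquad w\circ J=-1/\bar w,\qquad M\circ J=\bar M,\qquad r\circ J=-\bar r .
\end{equation}
By the chain rule, $M_z\circ J=\overline{z^2M_z}$ and $r_z\circ J=-\overline{z^2r_z}$. Hence $J$ descends to $\Sigma$, and $\deg g$ is odd
by Lemma~\ref{parity}.

Suppose that $\deg g=1$. Then $dr=\eta(z)+\eta_1(z^*)$ with rational forms $\eta,\eta_1$. Applying $\iota$ gives
$\eta_1=-\eta$. By Lemma~\ref{residues}, $r=\phi(z)-\phi(z^*)+C$ with $C\ne0$. This contradicts $r\circ\iota=-r$.
\end{proof}

\begin{lemma}\label{AB}
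Types \textup{(A)} and \textup{(B)} do not occur.
\end{lemma}

\begin{proof}
By \eqref{degree}, $\deg g$ divides $4$ in type (A) and $3$ in type (B). So Lemma~\ref{odd} excludes type (A).
In type (B) it gives $\deg g=3$, and then $\pi_t$ and $\bar\pi_t$ are isomorphisms.

Take a contracted section $\Gamma$. By \eqref{J}, the section $\Gamma'=J(\Gamma)$ is also contracted, and each of $z,w$
takes antipodal values on $\Gamma$ and $\Gamma'$. Rotate the coordinates so that these four values are finite.
Choose coordinates $\zeta$ on $\Sigma$ and $\omega$ on $\bar\Sigma$ which equal $0$ on $\Gamma$ and $\infty$ on $\Gamma'$. Both have degree $1$ on
$E_t$, so $\omega=\tau(t)\zeta$. The function $\tau$ is nonconstant because $z$ and $w$ are independent. It follows that
there are no other contracted sections. Hence all ends are among $\zeta=0,\infty$, and complex conjugation
preserves the set $\{\Gamma,\Gamma'\}$.

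Write $z=P(\zeta)/Q(\zeta)$ and $w=\tilde P(\omega)/\tilde Q(\omega)$ in lowest terms. The denominators have degree $3$ and do
not vanish at $0$. With $\partial_\zeta$ taken at fixed $\omega$, put
\[
G=\frac{\tilde Q(\omega)}{Q(\zeta)}\,\zeta\,\partial_\zeta F_z
=A_0(\zeta)\tilde Q(\omega)+A_1(\zeta)\tilde P(\omega),\qquad
A_j=\frac{\zeta f_j}{Q}\,\frac{dz}{d\zeta}.
\]
The forms $f_j\,dz$ and $zf_j\,dz$ have no poles outside $0,\infty$. So $A_jQ$ and $A_jP$ are Laurent polynomials,
and hence so is $A_j$. Also $G\not\equiv0$, because the surface is not a sphere.

We claim that $G$ is finite on $\Gamma$ and $\Gamma'$. The quotient $\tilde Q/Q$ is finite there. So is $F_z$, by \eqref{Fz}.
In the coordinates $(\zeta,\tau)$ the operator $\zeta\partial_\zeta$ becomes $\zeta\partial_\zeta-\tau\partial_\tau$, which is a holomorphic vector
field at both $\zeta=0$ and $\zeta=\infty$. This proves the claim.

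Thus $G$ has no poles on $E_t$ and depends on $\tau$ only. Being a Laurent polynomial in $\zeta,\omega$, it has the
form $\sum G_l(\omega/\zeta)^l$. Choose $l$ with $G_l\ne0$ and compare the coefficients of $\zeta^{-l}$. We find that
$\omega^l$ is a linear combination of $\tilde P$ and $\tilde Q$. So some value of $w$ is attained only at points of
$\{0,\infty\}$. As $w$ has different values at these two points, it is totally ramified at one of them. By
\eqref{J} it is totally ramified at both, and by conjugation so is $z$.

Therefore on $E_t$ both $z$ and $w$ are M\"obius functions of $\zeta^3$. Then $\hat w$ is a M\"obius function of $\hat z$.
The sections at infinity show that it interchanges $0$ and $\infty$. So $T^2=\hat z\hat w$ is constant on $E_t$, which is
impossible because $y$ is nonconstant.
\end{proof}

\begin{lemma}\label{C}
In type \textup{(C)} the surface is a piece of a Dupin cyclide.
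\end{lemma}

\begin{proof}
Now $y$ is a coordinate on $E_t$. On the sections at infinity $M$ is finite and $r$ is finite and nonzero.
So $N=(M-X)/r$ has only a simple pole there. Since $N\cdot(e_1\pm ie_2)=\sigma^{\pm1}\sin\psi$, we have $y\ne0,\infty$ on
these sections. Thus $X$ is finite on the section $\Gamma=\{y=0\}$, while $N$ has a simple pole on $\Gamma$ by
\eqref{curve}.

\smallskip\noindent\emph{Step 1: the section $\Gamma$ is contracted.}
Otherwise $r=0$ on $\Gamma$ by Lemma~\ref{absolute}. Put $u=zr_z$ and $\tilde u=wr_w$. Along $\Gamma$ we have $dr=0$ and
$dw/w=-dz/z\ne0$, so $u=\tilde u$ there.

Let $P(z,u)=0$ be the irreducible equation of the algebraic function $u(z)$. Then $\bar P(w,\tilde u)=0$, where
$\bar P$ has the conjugate coefficients. The section $\Gamma$ gives infinitely many common points of the curves
$P(z,u)=0$ and $\bar P(-1/z,u)=0$, so these curves coincide. In other words, the curve $P=0$ is invariant
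under $(z,u)\mapsto(-1/\bar z,\bar u)$. Its normalization is covered by $E_t$, so it has genus $0$ and $z$ has degree at
most $2$ on it. By Lemma~\ref{parity} this degree is $1$.

Hence $u(z)$ is rational, and $\tilde u=u(z^*)$. This means that $dr=\eta(z)-\eta(z^*)$ with $\eta=u\,dz/z$. By
Lemma~\ref{residues}, $r\ne0$ on $\Gamma$, a contradiction.

\smallskip\noindent\emph{Step 2: the circles are fibers of a Hopf fibration.}
The real circle is $|y|=1$, and the two poles of $X$ are symmetric with respect to it. Multiply $y$ by a
unimodular function of $t$ to get a coordinate $\lambda=e^{i\vartheta}$ in which these poles are the zeros of
$S-\cos\vartheta$, where $S=S(t)>1$. Then $(S-\cos\vartheta)X$ is a real vector trigonometric polynomial in $\vartheta$ of
degree at most $1$.

By Step~1, the pole of $N$ on $\Gamma$ has a constant isotropic direction. Rotate the coordinates to make it
$(1,i,0)$. Then $N_-$ has a simple pole on $\Gamma$ and $N_3$ is finite. From $N_+N_-+N_3^2=1$ we get $N_+=O(\lambda)$.
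Consider the identity
\begin{equation}\label{contact}
N_-\,dX_++N_+\,dX_-+2N_3\,dX_3=0 .
\end{equation}
It shows that $dX_+=0$ at the points of $\Gamma$. After a translation, $X_+=O(\lambda^2)$. Hence
\[
X_+=\frac{\xi_0\lambda}{S-\cos\vartheta},\qquad X_3=h_0+\frac{h_1\sin\vartheta+h_2}{S-\cos\vartheta},
\]
with real $h_j(t)$ and complex $\xi_0(t)$. Here $\xi_0\ne0$, since a circle is not contained in a line.

The poles of a circle have isotropic directions. So $|\xi_0|^2+(h_1\sin\vartheta+h_2)^2=0$ for
$\sin\vartheta=\pm i\sqrt{S^2-1}$. This gives $h_1\ne0$, $h_2=0$ and $|\xi_0|^2=h_1^2(S^2-1)$.

Next, $N_-\partial_\lambda X_+$ is finite and nonzero on $\Gamma$, while $N_-\partial_tX_+$ vanishes there. By \eqref{contact}, first
$N_3\ne0$ and then $\partial_tX_3=0$ on $\Gamma$. But $X_3=h_0-ih_1$ on $\Gamma$, so $h_0$ and $h_1$ are constant. After a
similarity we have
\begin{equation}\label{hopf}
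(X_+,X_3)=\frac{(\xi(t)e^{i\vartheta},\ \sin\vartheta)}{S-\cos\vartheta},\qquad S^2=1+|\xi|^2,\quad \xi\ne0 .
\end{equation}
This is the stereographic projection, from the point $(0,1)$, of the Hopf cylinder
$Y=(\xi,1)e^{i\vartheta}/S$ in the unit sphere of $\C^2$.

\smallskip\noindent\emph{Step 3: the curve $\xi(t)$ is a circle or a line.}
A Hopf cylinder is flat \cite{Pin} and invariant under shifts of $\vartheta$. So its principal curvatures
$\kappa_1,\kappa_2$ depend on $t$ only, and $\kappa_1\kappa_2=-1$. Its unit normal is $(1,-\bar\xi)e^{i\vartheta}/S$ times a unimodular function
of $t$. By the formula for a conformal change of metric, the principal curvatures of \eqref{hopf} are
\[
k_j=\frac{\kappa_j\,(S-\cos\vartheta)+|\xi|\cos(\vartheta-\vartheta_0)}{S},\qquad j=1,2,
\]
for some real $\vartheta_0(t)$. Take $t$ real. The difference $k_1-k_2$ depends on $\vartheta$, so one of the $k_j$ has a zero
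with $\lambda\ne0,\infty$. There is no common zero, because $S-\cos\vartheta$ has only nonreal zeros and $\cos(\vartheta-\vartheta_0)$
only real ones. So $r=\frac12(1/k_1+1/k_2)$ has a pole on a section with $\lambda\ne0,\infty$.

By Lemma~\ref{moving} this section is contracted and is not at infinity. So on it $X$ is finite, $N$ is a
constant vector $V\in\C^3$ with $V\cdot V=1$, and $V\cdot X$ is a constant $\delta$. Every complexified circle touches
the plane $V\cdot X=\delta$ there. Hence the equation
\[
(V_-\xi+\delta-iV_3)\lambda-2\delta S+(V_+\bar\xi+\delta+iV_3)\lambda^{-1}=0
\]
has a double root. The vanishing of the discriminant reads
\[
(V_+V_--\delta^2)|\xi|^2+V_-(\delta+iV_3)\xi+V_+(\delta-iV_3)\bar\xi+V_3^2=0 .
\]
The four coefficients cannot all vanish: $V_3=0$ and $V_+V_-=\delta^2$ imply $\delta^2=V_+V_-=1$, and then
$V_-\delta\ne0$. Taking the real or the imaginary part, we find that $\xi(t)$ lies on a circle or a line.

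The Hopf cylinder over a circle is congruent to a product torus, whose stereographic projection is a
Dupin cyclide.
\end{proof}

\subsection{Proof of the Parallel planes theorem}

Restrict to an interval on which $n'\ne0$. If $q$ is independent of $\sigma$, the conclusion was obtained in
\S\ref{complex}. Otherwise Lemmas~\ref{AB} and~\ref{C} show that the surface is a piece of a Dupin cyclide,
which is a canal surface. \qed

\section{Classification of L-minimal surfaces foliated by circles}\label{s4}

\subsection{Canal surfaces}

\begin{proposition}[cf.\ \cite{MN}]\label{canals}
A canal surface with $K\ne0$, other than a sphere, is L-minimal if and only if its spheres are given
by \eqref{canal}.
\end{proposition}

\begin{proof}
Give $\R^4$ the form $\langle x,x\rangle=x_1^2+x_2^2+x_3^2-x_4^2$, and view the family of spheres as a curve $\gamma(s)$.
Along the circle of contact, the null vectors $(N,1)$ are orthogonal to $\gamma'$. So $\gamma'$ is spacelike, and
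we take $s$ to be the arclength. Parametrize these null directions by
\[
\ell=\ell_0+x\ell_1+\tfrac12x^2\ell_2,
\]
where $\ell_0,\ell_1,\ell_2$ are parallel normal fields along $\gamma$ with $\langle\ell_1,\ell_1\rangle=1$, $\langle\ell_0,\ell_2\rangle=-1$, and all other
products zero. Put $\kappa=\langle\ell,\gamma''\rangle$, a polynomial in $x$ of degree at most $2$. Then
\[
\ell_s=-\kappa\gamma',\qquad \gamma''=\kappa_x\ell_x-\kappa\ell_{xx}-\kappa_{xx}\ell,\qquad
D(s):=\langle\gamma'',\gamma''\rangle=\kappa_x^2-2\kappa\kappa_{xx}.
\]
The metric $\langle d\ell,d\ell\rangle=dx^2+\kappa^2ds^2$ is conformal to $dN\cdot dN$, so $\kappa\ne0$. The curvature spheres are those
$\gamma+\mu\ell$ whose derivative in some direction is proportional to $\ell$. They correspond to $\mu=0$ and
$\mu=1/\kappa$. Thus $m=\gamma+\ell/(2\kappa)$, and the formulas above give
\[
(\kappa m_x)_x+(m_s/\kappa)_s=\tfrac14\bigl((\kappa^{-2})_{ss}+2D\kappa^{-2}\bigr)\,\ell .
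\]
By Proposition~\ref{middle}, the surface is L-minimal if and only if $(\kappa^{-2})_{ss}+2D\kappa^{-2}=0$.

If a complex root of $\kappa$ moved with $s$, the first term would have a pole of higher order than the
second. So the roots are constant, and $\kappa=\kappa_0(x)/\varrho(s)$. This means that $\gamma''=W/\varrho$ for a nonzero parallel
normal field $W$. Scale $W$ so that $\varepsilon=\langle W,W\rangle\in\{-1,0,1\}$. The equation becomes $(\varrho^2)_{ss}=-2\varepsilon$.
Put $U=\gamma'$ and $ds=\varrho\,d\varphi$. Then $U_\varphi=W$, $W_\varphi=-\varepsilon U$ and $\varrho_{\varphi\varphi}=-\varepsilon\varrho$, which is \eqref{canal}.
All the steps can be reversed.
\end{proof}

\subsection{Circles in parallel planes}

Let the planes be horizontal and take the height as the parameter $t$. So $X_+=c(t)+R(t)\sigma$ and $X_3=t$,
where now $c(t)\in\C$. In the notation of \S\ref{complex},
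\[
b=1,\quad a=R'+\operatorname{Re}(\bar c'\sigma),\quad \rho=\sqrt{1+a^2},\quad
z=\sigma(\rho+a),\quad w=(\rho+a)/\sigma .
\]
The first fundamental form has diagonal entries $R^2$ and $1+a^2+a_\theta^2$. The second one is diagonal
with entries $-R/\rho$ and $a_t/\rho$. Hence $K\ne0$ means $a_t\ne0$, and
\begin{equation}\label{r}
2r=\rho h,\qquad h=\frac{1+a^2+a_\theta^2}{a_t}-R .
\end{equation}

\begin{proposition}\label{direct}
If the surface is L-minimal and $c'\not\equiv0$, then up to isometry it is a piece of \eqref{riemann}.
\end{proposition}

\begin{proof}
\emph{Case 1: $c''\not\equiv0$.} The roots of $a\pm i$ are simple, so the family has type (A). Let $\Gamma$ be the section
over $\sigma=\infty$ on which $\rho/a=1$. There $z$ has a double pole, and $w=\bar c'$ is nonconstant. So $x=z^{-1/2}$ and
$w$ are coordinates near a generic point of $\Gamma$. We choose the branches so that $1/\sigma=x\sqrt w$. By \eqref{Fz},
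\[
-2F_z=\bar c(t)-wt+R(t)\,x\sqrt w .
\]
Differentiate in $x$ at fixed $w$ and set $x=0$. The term $(\bar c'-w)\,\partial_xt$ vanishes, and we get
\[
R\sqrt w=-2\,(f_0+wf_1)\,\frac{dz}{dx}\Big|_{x=0}.
\]
As $f_0,f_1$ depend on $x$ only, both functions $f_j\,dz/dx$ are holomorphic at $x=0$, and
\begin{equation}\label{linear}
R\sqrt w=\beta+\alpha w\quad\text{on }\Gamma
\end{equation}
for some constants $\alpha,\beta$. If $f_j$ is rational in $z$, then $f_j\,dz/dx$ is odd in $x$ and vanishes at $0$.
Since $R\ne0$, at least one $f_j$ is not rational. Thus $\deg g\ge2$.

On the other hand, $\rho=z/\sigma-a$, and squaring gives
\[
(1+\bar c'z)\sigma^2+2R'z\sigma+z(c'-z)=0 .
\]
So $z$ has degree $2$ on $E_t$. By \eqref{degree}, $\pi_t$ is an isomorphism, and the branch values of $z$ on $E_t$ do
not depend on $t$. The discriminant of the last equation is
\[
4z\bigl(\bar c'z^2+(R'^2+1-|c'|^2)z-c'\bigr).
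\]
For real $t$ the quadratic factor has two distinct nonzero roots, and these must be constant. Hence
$c'/\bar c'$ is constant. Choose the horizontal axes so that $c'=v^2$ with $v>0$. Then $k=(R'^2+1-v^4)/v^2$ is
also constant, that is,
\[
(dR/dt)^2=v^4+kv^2-1 .
\]
Relation \eqref{linear} holds in these coordinates too, and gives $R=\alpha v+\beta/v$. The constants $\alpha,\beta$ are real
because $R$ is real and $v$ is nonconstant. Up to a reflection in a horizontal plane,
$dt=dR/\sqrt{v^4+kv^2-1}$ and $dc=v^2dt$. This is \eqref{riemann}.

\smallskip\noindent\emph{Case 2: $c'$ is a nonzero constant.}
We may assume that $c'=B>0$. Then $a=A+B\cos\theta$ with $A=R'$. Since $a_t\ne0$, we can use $A$ as the
parameter. From now on primes denote derivatives in $A$. By \eqref{r},
\[
h=h_0+h_1\cos\theta,\qquad h_0=\Bigl(A+\frac{1+B^2}{A}\Bigr)R'-R,\qquad h_1=2BR' .
\]
We have $\log z=\operatorname{arsinh}a+i\theta$. So in the coordinates $(a,\theta)$ the equation $r_{zw}=0$ reads
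\[
(1+a^2)h_{aa}+3ah_a+h+h_{\theta\theta}=0.
\]
In the coordinates $(A,\theta)$, the operator $\partial_\theta$ becomes $\partial_\theta+B\sin\theta\,\partial_A$, and we obtain
\[
(1+A^2+B^2+2AB\cos\theta)h_{AA}+(3A+4B\cos\theta)h_A-2B(1-\cos^2\theta)h_1'+h_0=0 .
\]
The coefficient of $\cos^2\theta$ gives $Ah_1''+3h_1'=0$. So $R=R_0+R_1A+R_2/A$ with constant $R_j$, and
\[
h_0=-R_0+\frac{(1+B^2)R_1-2R_2}{A}-\frac{(1+B^2)R_2}{A^3}.
\]
The term free of $\cos\theta$ gives
\[
(1+A^2+B^2)h_0''+3Ah_0'+h_0-2Bh_1'=0.
\]
Here the coefficient of $A^{-5}$ is $-12(1+B^2)^2R_2$, so $R_2=0$. Then the coefficient of $A^{-3}$ is
$2(1+B^2)^2R_1$, so $R_1=0$. Thus $R$ is constant and $A\equiv0$, a contradiction.
\end{proof}

\begin{proposition}\label{converse}
Each immersed piece of the surface \eqref{riemann} is L-minimal, and on it
\begin{equation}\label{rRiemann}
\frac HK=-\beta\,\frac{\rho}{v}=-\beta\operatorname{Re}\sqrt{z-z^{-1}+k}.
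\end{equation}
\end{proposition}

\begin{proof}
It suffices to work where $R$ and $dR/dv$ do not vanish and $v^4+kv^2-1>0$. Put $B=v^2$ and
$A=\sqrt{B^2+kB-1}$. Then $A=dR/dt$ and $a=A+B\cos\theta$. Differentiating $A^2=B^2+kB-1$ gives
$2ABA_t=(1+A^2+B^2)B_t$. Hence
\[
1+a^2+a_\theta^2=1+A^2+B^2+2AB\cos\theta=\frac{2AB}{B_t}\,a_t=v\,\frac{dR}{dv}\,a_t .
\]
So $a_t\ne0$, and \eqref{r} gives $h=v\,dR/dv-R=-2\beta/v$. Furthermore,
\[
\Bigl(\frac\rho v+iv\sin\theta\Bigr)^2=k+2a\cos\theta+2i\rho\sin\theta=z-z^{-1}+k .
\]
This proves \eqref{rRiemann}. Thus $r$ is harmonic in $z$, and Proposition~\ref{middle} applies.
\end{proof}

\subsection{Proof of the main theorem}

By Lemma~\ref{family}, an open subset of the surface is swept out by an analytic family of lines or of
circles. In the first case, \cite[Theorem~1]{SPG} states that the surface is up to isometry a piece of
surface (1).

Consider the second case. If the planes of the circles are not parallel, then
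Theorem~\ref{parallel} and Proposition~\ref{canals} give item (2). If they are parallel, then they do not all
coincide, because $K\ne0$. If $c'\equiv0$, we have a surface of revolution. It is a sphere or a canal surface,
so we get item (2) again. Otherwise Proposition~\ref{direct} gives item (3).

The converse is proved in \cite[\S4.1]{SPG} for item (1), and in Propositions~\ref{canals}
and~\ref{converse} for items (2) and (3). \qed

\begin{remark}\label{new}
For every surface in the lists of \cite{SPG}, the explicit formulas there show that $F_{zz}$ is rational.
For the surfaces \eqref{riemann} it is not, by Case~1 of Proposition~\ref{direct}.

Laguerre transformations act on $m$ by Lorentz similarities of $\R^4$, and minimal surfaces satisfy
$r=0$. So on a Laguerre transform of a minimal surface, $r$ is an affine function of $M$. On the surface
\eqref{riemann}, the center $M=X-(\beta/v)(e-an)$ is a trigonometric polynomial in $\theta$. For $\beta\ne0$ the radius
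$r=-\beta\sqrt{1+a^2}/v$ is not. Hence these surfaces are not Laguerre transforms of minimal ones.
\end{remark}

\subsection{Open problems}

The property of containing circles, like that of being ruled, is not Laguerre invariant. A Laguerre
transformation takes a circle on a surface to a Dupin cyclide touching the image along a curve.
Theorem~\ref{main} does not settle the resulting invariant question.

\begin{problem}
Find all L-minimal surfaces enveloped by a one-parameter family of Dupin cyclides.
\end{problem}

\begin{problem}
Find all L-minimal surfaces foliated by conics.
\end{problem}

\begin{thebibliography}{99}

\bibitem{Bla} W. Blaschke, \emph{Vorlesungen \"uber Differentialgeometrie III}, Springer, Berlin, 1929.

\bibitem{Bue} A. Bueno, Prescribed mean curvature surfaces of Riemann minimal type, arXiv:2610.38563.

\bibitem{Cat} E. Catalan, Sur les surfaces r\'egl\'ees dont l'aire est un minimum,
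\emph{J. Math. Pures Appl.} 7 (1842), 203--211.

\bibitem{Enn} A. Enneper, Die cyklischen Fl\"achen, \emph{Z. Math. Phys.} 14 (1869), 393--421.

\bibitem{KM} N. Kutev, V. Milousheva, Minimal surfaces in $S^3$ foliated by circles,
\emph{Pacific J. Math.} 248 (2010), 335--354.

\bibitem{Loj} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES lecture notes, 1965.

\bibitem{Lop} R. L\'opez, Circles-foliated stationary surfaces of the Dirichlet energy, arXiv:2605.11646.

\bibitem{Mee} W. H. Meeks III, The classification of complete minimal surfaces in $\R^3$ with total
curvature greater than $-8\pi$, \emph{Duke Math. J.} 48 (1981), 523--535.

\bibitem{MP} W. H. Meeks III, J. P\'erez, The Riemann minimal examples, arXiv:1609.05660.

\bibitem{MN} E. Musso, L. Nicolodi, L-minimal canal surfaces, \emph{Rend. Mat. Appl.} (7) 15 (1995), 421--445.

\bibitem{MNs} E. Musso, L. Nicolodi, Surfaces in Laguerre geometry, arXiv:1802.05507.

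\bibitem{Pin} U. Pinkall, Hopf tori in $S^3$, \emph{Invent. Math.} 81 (1985), 379--386.

\bibitem{PGM} H. Pottmann, P. Grohs, N. J. Mitra, Laguerre minimal surfaces, isotropic geometry and
linear elasticity, \emph{Adv. Comput. Math.} 31 (2009), 391--419.

\bibitem{Rie} B. Riemann, \"Uber die Fl\"ache vom kleinsten Inhalt bei gegebener Begrenzung,
\emph{Abh. K\"onigl. Ges. Wiss. G\"ottingen} 13 (1867), 3--52.

\bibitem{SPG} M. Skopenkov, H. Pottmann, P. Grohs, Ruled Laguerre minimal surfaces,
\emph{Math. Z.} 272 (2012), 645--674; updated version arXiv:1011.0272.

\end{thebibliography}
\end{document}
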